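\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\def\e{\epsilon}
\def\htop{h_{\rm top}}

\begin{document}

\title[Fast generic points]{Fast generic points and the speed of Banach valued Birkhoff averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37B40, 11K38; Secondary: 37A25, 37C50}
\keywords{Generic points, Topological entropy, Discrepancy, Mixing, Shadowing}

\begin{abstract}
We prove a transference principle between quadrature rules and orbits. Consider a rapidly mixing measure on a system with a weak shadowing property, and a H\"older function with values in any Banach space. Along some orbits, the Birkhoff averages of this function converge in norm as fast as freely chosen points can integrate it against a worst measure. The loss is a factor $N^{o(1)}$, and a power of $\log N$ under exponential mixing. These orbits carry the whole entropy of the set of generic points. The principle applies to hyperbolic systems, ergodic automorphisms of tori and nilmanifolds, and contact Anosov flows, and it extends to subshifts with specification. For volume measures, it gives the exact exponent of equidistribution for smooth functions and for balls in the torus.
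\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a Lipschitz self-map of a compact metric space $X$ of finite upper box dimension, and $\mu$ is an invariant Borel probability measure. We write $h_\mu$ for its entropy and $\htop(Z)$ for Bowen's entropy of a set $Z\subset X$. The set of \emph{generic points} of $\mu$ is
$$
G_\mu=\Big\{x\in X:\ \frac1N\sum_{j<N}\delta_{T^jx}\to\mu \ \text{ weakly}\Big\}.
$$
For a function $\Phi$ from $X$ to a real Banach space, we put
$$
A_N\Phi(x)=\frac1N\sum_{j<N}\Phi(T^jx).
$$

Bowen \cite{Bo73} showed that $\htop(G_\mu)=h_\mu$ when $\mu$ is ergodic. Under specification, Fan, Liao and Peyri\`ere \cite{FLP} and Pfister and Sullivan \cite{PS} extended this equality to all invariant measures. In \cite{FLP} it yields a variational principle for Banach valued averages (see \cite{Ho} for a recent continuation). These results give no speed of convergence.

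We ask how fast $A_N\Phi(x)$ can tend to $\int\Phi\,d\mu$ in norm, and how many points achieve this speed. For typical points of a chaotic system, the central limit theorem forbids anything better than $N^{-1/2}$. Freely chosen points often do much better, and they provide our benchmark:
$$
Q_N(\Phi)=\max_{1\le n\le N}\ \sup_{\nu}\ \inf_{x_1,\dots,x_n\in X}
\Big\|\sum_{i=1}^n\Phi(x_i)-n\int\Phi\,d\nu\Big\|,
$$
where $\nu$ runs over all Borel probability measures on $X$. This quantity does not involve $T$.

Our hypotheses are the following. Call a sequence \emph{rapid} if it is $O(n^{-p})$ for every $p$. The measure $\mu$ is \emph{rapidly mixing} if there is a rapid sequence $\rho$ such that
$$
\Big|\int f\cdot g\circ T^m\,d\mu-\int f\,d\mu\int g\,d\mu\Big|
\le\rho(m)\|f\|_{\rm Lip}\|g\|_{\rm Lip}
$$
for all Lipschitz functions $f,g$. It is \emph{exponentially mixing} if $\rho$ decays exponentially. The system has \emph{rapid shadowing} if, for every sequence $(y_j)_{j\ge0}$ such that $\dist(Ty_j,y_{j+1})$ is rapid, there is $x\in X$ such that $\dist(T^jx,y_j)$ is rapid.

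Rapid shadowing tolerates neutral directions. Both hypotheses hold for H\"older equilibrium states of mixing uniformly hyperbolic systems, for ergodic automorphisms of tori and nilmanifolds, and for time-one maps of contact Anosov flows (Section~5).

Here is the main result.

\begin{theorem}\label{main}
Suppose that $(X,T)$ has rapid shadowing and that $\mu$ is rapidly mixing. There is a sequence $L(N)=N^{o(1)}$, depending only on $(X,T,\mu)$, with the following property. For every Banach space $\mathbb B$ and every H\"older function $\Phi:X\to\mathbb B$, the set of points $x\in G_\mu$ such that
\begin{equation}\label{speed}
\Big\|A_N\Phi(x)-\int\Phi\,d\mu\Big\|=O\Big(L(N)\,\frac{1+Q_N(\Phi)}{N}\Big)
\end{equation}
is non-empty and has topological entropy $h_\mu$. If $\mu$ is exponentially mixing, one can take $L(N)=(\log N)^8$.
\end{theorem}

No condition is imposed on $\mathbb B$, and $\mu$ need not be a Gibbs measure. The speed can also be read from the geometry of the range of $\Phi$. For a compact convex set $K$, let $e_j(K)$ be the infimum of the numbers $\e$ such that $K$ is covered by $2^j$ sets of diameter at most $\e$, and put
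$$
E_N(K)=\max_{0\le j<N}\,(j+1)\,e_j(K).
$$
We write $E_N(\Phi)=E_N(K_\Phi)$, where $K_\Phi$ is the closed convex hull of $\Phi(X)$.

\begin{theorem}\label{entropy}
Theorem~\ref{main} remains true with $E_N(\Phi)$ in place of $1+Q_N(\Phi)$.
\end{theorem}

In the next two statements, the hypotheses and the sequence $L$ are those of Theorem~\ref{main}.

\begin{corollary}\label{smooth}
Let $X$ be a closed Riemannian manifold of dimension $d$, and let $1\le r\le d$ be an integer. The set of points $x\in G_\mu$ such that
$$
\sup_{\|f\|_{C^r}\le1}\Big|A_Nf(x)-\int f\,d\mu\Big|=O\big(L(N)N^{-r/d}\big)
$$
is non-empty and has entropy $h_\mu$. If $\mu$ has a bounded density, no point has an error $o(N^{-r/d})$.
\end{corollary}

Indicator functions can be treated as well. For a family $\mathcal F$ of sets, define the discrepancy
$$
D_N(x,\mathcal F)=\sup_{F\in\mathcal F}|A_N1_F(x)-\mu(F)|.
$$
On the torus $\mathbb T^d$, let $\mathcal R$ be the family of boxes (products of arcs), and let $\mathcal B$ be the family of balls of radius at most $1/4$.

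\begin{theorem}\label{sets}
Let $X=\mathbb T^d$, and suppose that $\mu(B(z,r))\le Cr^{d-1+c}$ for some $C,c>0$ and all $z,r$. Each of the conditions
\begin{align}
D_N(x,\mathcal R)&=O\big(L(N)(\log N)^d\,N^{-1}\big),\label{boxes}\\
D_N(x,\mathcal B)&=O\big(L(N)(\log N)\,N^{-\frac12-\frac1{2d}}\big)\qquad(d\ge2)\label{balls}
\end{align}
defines a non-empty subset of $G_\mu$ of entropy $h_\mu$.
\end{theorem}

For Lebesgue measure, Beck \cite{Be87} proved that every set of $N$ points has ball discrepancy at least $c_dN^{-1/2-1/(2d)}$. So the exponent in \eqref{balls} is exact. For the cat map, for instance, the set of points with $D_N(x,\mathcal B)=O(N^{-s})$ has full entropy when $s<3/4$ and is empty when $s>3/4$.

The search for well distributed orbits goes back to Korobov \cite{Ko}. Levin \cite{Le99} constructed normal numbers with discrepancy $O(N^{-1}\log^2N)$. Levin and Volinsky \cite{LV} obtained a bound of the type \eqref{boxes} for hyperbolic integer matrices. These are the closest earlier results that we know. They concern boxes and Lebesgue measure, and their proofs are arithmetic. For general Markov chains, the bounds of \cite{Le96} and \cite{DRZ} are of order $N^{-1/2}$ up to logarithms.

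Subshifts with specification need not have shadowing, but the method still applies to them.

\begin{theorem}\label{spec}
Let $X$ be a one-sided subshift on a finite alphabet with the specification property, and let $\mu$ be fully supported and exponentially mixing. Then the conclusions of Theorems~\ref{main} and~\ref{entropy} hold, with $L(N)$ a power of $\log N$.
\end{theorem}

By \cite{Cl}, this covers all H\"older equilibrium states on such subshifts.

Two limitations should be stated. First, we do not determine the best power of $\log N$. For normal numbers ours is larger than Levin's, so we do not settle Korobov's problem on the exact order. Second, unlike the theorem of \cite{FLP}, Theorem~\ref{main} cannot hold for all invariant measures. Take $\mu=\frac12(\delta_{0^\infty}+\delta_{1^\infty})$ on the full shift. Suppose that, up to time $N$, the counts of the words $0$ and $01$ stay within $\Delta\ge1$ of their expected values. Then there are $O(\Delta)$ runs, each of length $O(\Delta)$, whence $\Delta\ge c\sqrt N$.

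Section~2 collects the tools, the main one being a selection principle in convex sets. Section~3 uses it to build random pseudo-orbits with balanced Birkhoff sums, and estimates the entropy of the points which shadow them. Section~4 proves Theorems~\ref{main}, \ref{entropy}, \ref{sets} and Corollary~\ref{smooth}. Section~5 checks the hypotheses in examples and proves Theorem~\ref{spec}.

\section{Preliminaries}

\subsection{Topological entropy and typical orbit segments}\

Let $B_n(z,\e)$ be the set of $x$ such that $\dist(T^jx,T^jz)<\e$ for $0\le j<n$. For $Z\subset X$, put
$$
H^s(Z,\e)=\lim_{n\to\infty}\inf\sum_ie^{-sn_i},
$$
the infimum being over countable covers of $Z$ by balls $B_{n_i}(z_i,\e)$ with $n_i\ge n$. Then $\htop(Z)=\sup_\e\inf\{s\ge0:H^s(Z,\e)=0\}$. We shall use Bowen's inequality $\htop(G_\mu)\le h_\mu$ \cite{Bo73}.

\begin{lemma}\label{typical}
Let $\mu$ be ergodic, and let $h=0$ or $0<h<h_\mu$. There are $\e>0$ and Borel sets $U_m$ with $\mu(U_m)\to1$ such that
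\begin{enumerate}
\item[(a)] $\frac1m\sum_{j<m}\delta_{T^ju}\to\mu$ as $m\to\infty$, uniformly in $u\in U_m$;
\item[(b)] $\mu(U_m\cap B_m(z,2\e))\le e^{-hm}$ for all $z\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u\mapsto\liminf_m-\frac1m\log\mu(B_m(u,4\e))$ does not increase along orbits, so it is almost everywhere constant. By the Brin--Katok theorem \cite{BK}, this constant tends to $h_\mu$ as $\e\to0$. Hence, for small $\e$, the measure of
$$
\{u:\ \mu(B_m(u,4\e))\le e^{-hm}\}
$$
tends to $1$. This set satisfies (b). To get (a), intersect it with the set where the empirical measure is within $\tau_m$ of $\mu$, with $\tau_m\to0$ slowly, and use Birkhoff's theorem.
\end{proof}

\subsection{A selection principle in convex sets}\

The techniques of this subsection are classical. They are Beck's partial colouring \cite{Be81} and repeated halving, as in \cite{LSV}. See \cite{DNTT} for vector balancing in general norms.

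Fix $n\ge2$ and a compact convex subset $K$ of a Banach space with $E_n(K)\le1$. Then $K$ has diameter at most $1$. For each $j\ge0$, fix a Borel partition $\mathcal P_j$ of $K$ into at most $2^j$ cells of diameter at most $2/\min(j+1,n)$.

\begin{lemma}\label{signs}
Let $v_i,v_i'\in K$ for $1\le i\le p$, and let $\ell$ be an integer with $p<2^\ell$. There are signs $\e_i=\pm1$ such that
$$
\Big\|\sum_{i\le t}\e_i(v_i-v_i')\Big\|\le28\,\ell^3\max(1,p/n)\qquad(1\le t\le p).
$$
\end{lemma}

\begin{proof}
Consider the dyadic intervals of integers $I=(a2^s,(a+1)2^s]$ contained in $[1,p]$, and put $j_I=\lfloor|I|/(2\ell)\rfloor$. Since $\sum_I|I|\le\ell p$, we have $\sum_Ij_I\le p/2$.

For $\sigma\in\{0,1\}^p$, record for every $I$ the cell of $\mathcal P_{j_I}$ which contains
$$
\frac1{|I|}\sum_{i\in I}\big(\sigma_iv_i+(1-\sigma_i)v_i'\big).
$$
There are at most $2^{p/2}$ records, so one of them is shared by at least $2^{p/2}$ vectors. A Hamming ball of radius $p/10$ has at most $2^{0.47p}$ elements. Hence two vectors $\sigma,\sigma'$ with the same record differ in more than $p/10$ places. Put $\chi=\sigma-\sigma'$. For every $I$,
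$$
\Big\|\sum_{i\in I}\chi_i(v_i-v_i')\Big\|\le\frac{2|I|}{\min(j_I+1,n)}\le4\ell\max(1,p/n).
$$
Each interval $[1,t]$ is a disjoint union of at most $\ell$ dyadic intervals. So the corresponding partial sum has norm at most $4\ell^2\max(1,p/n)$.

Set $\e_i=\chi_i$ where $\chi_i\ne0$, and repeat with the remaining indices, kept in their order. Since $(9/10)^7<1/2$, no index remains after $7\ell$ rounds.
\end{proof}

\begin{lemma}\label{sample}
Let $Y$ be the mean of $M\ge n^3$ independent $K$-valued random variables. Then $\mathbb E\|Y-\mathbb EY\|\le6/n$.
\end{lemma}

\begin{proof}
Some cell of $\mathcal P_{n-1}$ contains $Y$ with probability at least $e^{-n}$. Take $z$ in this cell and put $f=\|Y-z\|$, so that $\mathbb P(f\le2/n)\ge e^{-n}$. Changing one variable changes $f$ by at most $1/M$. McDiarmid's inequality \cite{McD} gives
$$
\mathbb P(f\le\mathbb Ef-t)\le e^{-2Mt^2}\qquad(t>0).
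$$
Therefore $\mathbb Ef\le2/n+\sqrt{n/(2M)}\le3/n$. Finally, $\|\mathbb EY-z\|\le\mathbb Ef$.
\end{proof}

\begin{proposition}[Selection principle]\label{select}
For $1\le i\le n'\le n$, let $(S_i,\nu_i)$ be a probability space and let $f_i:S_i\to K$ be measurable. There is a random element $(s_1,\dots,s_{n'})$ of $\prod S_i$ such that, for all $1\le t\le n'$,
\begin{enumerate}
\item[(a)] almost surely $\big\|\sum_{i\le t}\big(f_i(s_i)-\int f_i\,d\nu_i\big)\big\|\le C_0(\log n)^4$, where $C_0$ is an absolute constant;
\item[(b)] the law of $(s_1,\dots,s_t)$ is at most $2(2n^3)^t\,\nu_1\otimes\dots\otimes\nu_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $M=2^r\in[n^3,2n^3)$. For each $i$, draw a list of $M$ candidates with law $\nu_i$, all draws being independent. Let $Y_i$ be the mean of $f_i$ over the $i$-th list. By Lemma~\ref{sample}, the event
$$
\sum_i\Big\|Y_i-\int f_i\,d\nu_i\Big\|\le12
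$$
has probability at least $1/2$. We condition on it.

Now halve all the lists $r$ times. Suppose that each list has $2^{j+1}$ entries. Pair the entries within each list, and order the $n'2^j$ pairs list by list. Apply Lemma~\ref{signs} to their images $(v,v')$ in $K$, with $\ell=O(\log n)$. From each pair keep the first entry if the sign is $+1$, and the second otherwise. We use the first suitable sign vector in lexicographic order, so that the choice is measurable.

For every $t$, the sum of the means of the first $t$ lists changes by $2^{-j-1}$ times a partial sum of the vectors $\pm(v-v')$. This change has norm at most $14\ell^3$. After $r$ steps one entry $s_i$ remains in each list, and the error in (a) is at most $12+14r\ell^3$.

The tuple $(s_1,\dots,s_t)$ is one of $M^t$ tuples of candidates. Before conditioning, each of these has law $\nu_1\otimes\dots\otimes\nu_t$. This gives (b).
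\end{proof}

\subsection{Entropy numbers and quadrature}\

\begin{proposition}\label{compare}
Let $\Phi$ be a Borel function on $X$ with relatively compact range in the unit ball of a Banach space, and let $N\ge2$. Suppose that $\Phi(X)$ has a $1/N$-net with at most $S$ points, where $S\ge2$. Then
$$
Q_N(\Phi)\le C_0(\log N)^4E_N(\Phi),\qquad E_N(\Phi)\le6\,(1+Q_N(\Phi))\log_2S.
$$
\end{proposition}

\begin{proof}
After rescaling, the first inequality is Proposition~\ref{select} with $n=N$, $f_i=\Phi$ and $\nu_i=\nu$.

For $1\le n\le N$, each point of $K_\Phi$ is within $(1+Q_N(\Phi))/n$ of a mean of $n$ points of the net. There are at most $S^n$ such means. Given $j<N$, take $n=\lfloor j/\log_2S\rfloor$. If $n\ge1$, then $e_j(K_\Phi)\le2(1+Q_N(\Phi))/n$ and $j+1\le3n\log_2S$. If $n=0$, then $e_j(K_\Phi)\le2$ and $j+1\le2\log_2S$. The second inequality follows in both cases.
\end{proof}

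\section{Balanced pseudo-orbits carry full entropy}

In this section $\mu$ is rapidly mixing, hence ergodic. We cut time into \emph{epochs} $[2^k,2^{k+1})$, and the $k$-th epoch into \emph{blocks} of length $m_k$. Each block will be a true orbit segment.

Consecutive segments must almost match, so they cannot be chosen independently. Nor can we insert uncontrolled gaps, as one does with specification, because their total length would exceed the error we aim at. We therefore choose first the even junctions, then the odd junctions, and finally the segments between them. Within each of these three stages the choices do not constrain one another, and Proposition~\ref{select} applies.

\subsection{Junctions and bridges}\

\begin{lemma}\label{data}
For all large $k$, there are a power of two $m_k$, a number $\delta_k>0$, and a finite family $(\phi_a)_{a\in J_k}$ of non-negative Borel functions with $\sum_a\phi_a\le1$, such that the following holds. Put
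$$
q_a=\int\phi_a\,d\mu,\qquad q_{ab}=\int\phi_a\cdot\phi_b\circ T^{m_k}\,d\mu .
$$
\begin{enumerate}
\item[(J1)] Each set $\{\phi_a>0\}$ has diameter at most $\delta_k$, and $k^{-1}\log\delta_k\to-\infty$.
\item[(J2)] $q_a>0$, $\sum_aq_a\ge1-2^{-k}$ and $|q_{ab}-q_aq_b|\le2^{-k}q_aq_b$.
\item[(J3)] $k+\max_a\log(1/q_a)=o(m_k)$ and $\log m_k=o(k)$.
\end{enumerate}
If $\mu$ is exponentially mixing, one can take $m_k\le2k^2$.
\end{lemma}

\begin{proof}
Given $\delta>0$, take a maximal $\delta/4$-separated set $\{z_a\}$ and put
$$
\psi_a=\max\big(0,\ \delta/2-\dist(\cdot,z_a)\big),\qquad\phi_a=\psi_a\Big/\sum_b\psi_b .
$$
The denominator is at least $\delta/4$, and $X$ has finite box dimension. So there is $D$ such that, for small $\delta$, the number of these functions and their Lipschitz norms are at most $\delta^{-D}$.

Keep only the indices with $q_a\ge\delta^{D+1}$. The discarded mass is at most $\delta$. If $\rho(m)\le\delta^{4D+3}$, then at time $m$ we have
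$$
|q_{ab}-q_aq_b|\le\delta^{2D+3}\le\delta\,q_aq_b .
$$
For a fixed integer $p\ge1$, the values $\delta=2^{-pk}$ and $m=2^{\lceil k/p\rceil}$ satisfy $\rho(m)\le\delta^{4D+3}$ and $p^2k\le m$ for all large $k$. Letting $p$ tend to infinity slowly enough with $k$, we obtain (J1)--(J3). In the exponential case, take $\delta_k=2^{-k^{3/2}}$ and $m_k\in[k^2,2k^2)$.
\end{proof}

Fix $k$ and write $m=m_k$. The \emph{bridge} from $a$ to $b$ is the probability measure
$$
\mu_{ab}=q_{ab}^{-1}\,(\phi_a\cdot\phi_b\circ T^m)\,\mu .
$$
Put $\bar q_a=q_a/\sum_bq_b$ and $\bar\mu=\sum_{a,b}\bar q_a\bar q_b\,\mu_{ab}$. By (J2) and $\sum_a\phi_a\le1$,
\begin{equation}\label{dominate}
\mu_{ab}\le\frac{2}{q_aq_b}\,\mu,\qquad(1-3\cdot2^{-k})\,\bar\mu\le\mu .
\end{equation}

\subsection{Construction of one epoch}\

By (J3), the number $n=n_k=2^k/m_k$ is an even integer, at least $4$, for all large $k$.

\begin{proposition}\label{epoch}
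Let $k$ be large, let $a_*\in J_k$, and let $\Theta$ be a Borel map from $X$ to a compact convex set $K$ with $E_n(K)\le1$. There are random indices $a_0,\dots,a_n\in J_k$ with $a_0=a_n=a_*$, and random points $u_1,\dots,u_n\in X$, such that for all $1\le t\le n$:
\begin{enumerate}
\item[(i)] almost surely $\phi_{a_{t-1}}(u_t)>0$ and $\phi_{a_t}(T^mu_t)>0$;
\item[(ii)] almost surely $\big\|\sum_{i\le t}\big(\Theta(u_i)-\int\Theta\,d\mu\big)\big\|\le C_1k^4$;
\item[(iii)] the law of $(u_1,\dots,u_t)$ is at most $e^{t\gamma_k}\mu^{\otimes t}$.
\end{enumerate}
Here $C_1$ is absolute, and $\gamma_k=o(m_k)$ does not depend on $\Theta$ or $a_*$.
\end{proposition}

\begin{proof}
Put $\Delta=C_0(\log n)^4$, $\bar\alpha=\int\Theta\,d\bar\mu$, and
$$
F(a,b)=\int\Theta\,d\mu_{ab},\qquad F_+(a)=\sum_b\bar q_bF(a,b),\qquad F_-(b)=\sum_a\bar q_aF(a,b).
$$
These vectors lie in $K$. The function $G=\frac12(F_++F_-)$ has mean $\bar\alpha$ under $\bar q$. We apply Proposition~\ref{select} three times, each time conditionally on the indices already chosen.

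\emph{Even junctions.} Use the law $\bar q$ and the function $G$ to choose $a_2,a_4,\dots,a_{n-2}$. Then
\begin{equation}\label{st1}
\Big\|\sum_{i=1}^t\big(G(a_{2i})-\bar\alpha\big)\Big\|\le\Delta\qquad(t<n/2).
\end{equation}

\emph{Odd junctions.} Use the law $\bar q$ and the functions
$$
a\longmapsto\tfrac12\big(F(a_{2i-2},a)+F(a,a_{2i})\big)\qquad(1\le i\le n/2)
$$
to choose the indices $a_{2i-1}$. Then, for $t\le n/2$,
\begin{equation}\label{st2}
\Big\|\sum_{i=1}^{2t}F(a_{i-1},a_i)-\sum_{i=1}^t\big(F_+(a_{2i-2})+F_-(a_{2i})\big)\Big\|\le2\Delta .
\end{equation}

\emph{Segments.} Use the laws $\mu_{a_{i-1}a_i}$ and the function $\Theta$ to choose $u_1,\dots,u_n$. Then
\begin{equation}\label{st3}
\Big\|\sum_{i=1}^t\big(\Theta(u_i)-F(a_{i-1},a_i)\big)\Big\|\le\Delta\qquad(t\le n).
\end{equation}

Given the indices, the law of $(u_1,\dots,u_t)$ is at most $2(2n^3)^t\bigotimes_{i\le t}\mu_{a_{i-1}a_i}$. This implies (i). Together with \eqref{dominate} and (J3), it also implies (iii), with
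$$
\gamma_k=\log(8n^3)+2\max_a\log(1/q_a).
$$

For (ii), regroup the terms:
$$
\sum_{i=1}^t\big(F_+(a_{2i-2})+F_-(a_{2i})\big)=F_+(a_0)+F_-(a_{2t})+2\sum_{i=1}^{t-1}G(a_{2i}).
$$
Since $K$ has diameter at most $1$, the estimates \eqref{st1}--\eqref{st3} give
$$
\Big\|\sum_{i\le t}\big(\Theta(u_i)-\bar\alpha\big)\Big\|\le5\Delta+3
$$
for all $t\le n$, even or odd. By \eqref{dominate}, $\|\bar\alpha-\int\Theta\,d\mu\|\le3\cdot2^{-k}$. As $t\le2^k$, replacing $\bar\alpha$ by $\int\Theta\,d\mu$ costs at most $3$.
\end{proof}

\subsection{Entropy of the shadowing points}\

We let the observable depend on the epoch, because this is needed for Theorem~\ref{sets}.

\begin{proposition}\label{general}
Suppose that $(X,T)$ has rapid shadowing. For each $k$, let $\Phi_k$ be a Borel function on $X$ with relatively compact range in a Banach space. Let $Z$ be the set of points $x\in G_\mu$ for which there is a sequence $(y_j)$ such that $\dist(T^jx,y_j)$ is rapid and
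\begin{equation}\label{balanced}
\Big\|\sum_{2^k\le j<N}\Big(\Phi_k(y_j)-\int\Phi_k\,d\mu\Big)\Big\|\le(2C_1+1)\,k^4m_k\,E_{2^k}(\Phi_k)
\end{equation}
for all large $k$ and all $2^k\le N\le2^{k+1}$. Then $Z\ne\emptyset$ and $\htop(Z)=h_\mu$.
\end{proposition}

\begin{proof}
Bowen's inequality gives $\htop(Z)\le h_\mu$. Fix $h$, $\e$ and $U_m$ as in Lemma~\ref{typical}. It is enough to show that $Z\neq\emptyset$ and $\htop(Z)\ge h$.

\emph{Step 1: the pseudo-orbit.} If $\Phi_k$ is constant, \eqref{balanced} is trivial. Otherwise we rescale it so that $E_{2^k}(\Phi_k)=1$. With $m=m_k$, put
$$
\Theta_k=\tfrac12\big(A_m\Phi_k,\ 1_{X\setminus U_m}\big),\qquad K_k=\tfrac12\big(K_{\Phi_k}\times[0,1]\big),
$$
the product carrying the maximum norm. Cover each factor by $2^{\lfloor j/2\rfloor}$ sets. For $j<n_k$ this gives
$$
e_j(K_k)\le\frac1{2(\lfloor j/2\rfloor+1)}\le\frac1{j+1},
$$
so $E_{n_k}(K_k)\le1$.

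Fix a large $k_0$. By (J2), the set where $\sum_{a\in J_k}\phi_a>0$ has measure at least $1-2^{-k}$. Hence there are a point $x_*$ and indices $a_*^k\in J_k$ such that $\phi_{a_*^k}(x_*)>0$ for all $k\ge k_0$.

Apply Proposition~\ref{epoch} to $\Theta_k$ and $a_*^k$, independently for each $k\ge k_0$. Call the resulting points $u_{k,i}$, and set
$$
y_{2^k+(i-1)m_k+j}=T^ju_{k,i}\qquad(1\le i\le n_k,\ 0\le j<m_k).
$$
Put $y_j=x_*$ for $j<2^{k_0}$.

By (i) and (J1), the jumps $\dist(Ty_j,y_{j+1})$ are at most $\delta_k$ inside the $k$-th epoch, and at most $\delta_k+\delta_{k+1}$ at its end. So they form a rapid sequence. For almost every outcome $\omega$, choose a point $x(\omega)$ such that $\dist(T^jx(\omega),y_j)$ is rapid. We do not require this choice to be measurable.

\emph{Step 2: $x(\omega)\in Z$.} The first coordinate of (ii), multiplied by $2m_k$, controls the sums over complete blocks. An incomplete block adds at most $m_k$. This proves \eqref{balanced}.

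Call a block \emph{bad} if $u_{k,i}\notin U_{m_k}$. By the second coordinate of (ii), the number of bad blocks in the $k$-th epoch is at most
$$
b_k=n_k\,\mu(X\setminus U_{m_k})+2C_1k^4=o(n_k).
$$
Since also $m_k=o(2^k)$, all but $o(N)$ of the times before $N$ belong to complete good blocks. By Lemma~\ref{typical}(a), $\frac1N\sum_{j<N}\delta_{y_j}\to\mu$. Hence $x(\omega)\in G_\mu$.

\emph{Step 3: the entropy.} For some $k_1\ge k_0$, the set
$$
\Omega=\big\{\omega:\ \dist(T^jx(\omega),y_j)<\e\ \text{ for all }j\ge2^{k_1}\big\}
$$
has outer probability $\mathbb P^*(\Omega)>0$. For $z\in X$, consider the measurable event
$$
W(z,N)=\big\{\dist(y_j,T^jz)<2\e\ \text{ for }2^{k_1}\le j<N\big\}.
$$

Suppose that an epoch $k\ge k_1$ has $t\ge1$ complete blocks before time $N$. On $W(z,N)$, at least $t-b_k$ of the indices $i\le t$ satisfy
$$
u_{k,i}\in U_{m_k}\cap B_{m_k}\big(T^{2^k+(i-1)m_k}z,\ 2\e\big).
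$$
Sum over the possible sets of such indices, and use (iii) and Lemma~\ref{typical}(b). The probability that this happens is at most
$$
2^te^{t\gamma_k}e^{-hm_k(t-b_k)}\le\exp\big(-h\,t\,m_k+o(2^k)\big).
$$
The epochs are independent. Therefore
\begin{equation}\label{mass}
\mathbb P(W(z,N))\le\exp(-hN+o(N)),\quad\text{uniformly in }z .
\end{equation}

Let $s<h$, and cover $Z$ by balls $B_{N_i}(z_i,\e)$ with all $N_i$ large. By Step~2, the events $W(z_i,N_i)$ cover $\Omega$ up to a null set. So \eqref{mass} gives $\sum_ie^{-sN_i}\ge\mathbb P^*(\Omega)$. Thus $H^s(Z,\e)>0$, and $\htop(Z)\ge h$.
\end{proof}

\section{Transference principle}

For $2^k\le N<2^{k+1}$ with $k\ge k_0$, define
$$
L(N)=k^6\max_{k_0\le j\le k}m_j .
$$
By Lemma~\ref{data}, $L(N)=N^{o(1)}$ in general, and $L(N)=O((\log N)^8)$ under exponential mixing.

\subsection{Proofs of Theorems \ref{main} and \ref{entropy}}\

Apply Proposition~\ref{general} with $\Phi_k=\Phi$, and let $x\in Z$. Since $\Phi$ is H\"older, the series $\sum_j\|\Phi(T^jx)-\Phi(y_j)\|$ converges. Summing \eqref{balanced} over the epochs, we get
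\begin{equation}\label{sharper}
\Big\|A_N\Phi(x)-\int\Phi\,d\mu\Big\|=O\Big(\frac{L(N)}{\log N}\cdot\frac{E_N(\Phi)}N\Big).
\end{equation}
Here the bounded terms are absorbed because $E_N(\Phi)\ge e_0(K_\Phi)>0$, unless $\Phi$ is constant. The set in Theorem~\ref{entropy} lies between $Z$ and $G_\mu$, which proves that theorem.

As $\Phi$ is H\"older and $X$ has finite box dimension, $\Phi(X)$ has a $1/N$-net with $N^{O(1)}$ points. Proposition~\ref{compare} gives $E_N(\Phi)=O((1+Q_N(\Phi))\log N)$. So \eqref{sharper} implies \eqref{speed}, and Theorem~\ref{main} follows. \qed

\subsection{Averages with values in the dual of $C^r$}\

\begin{proof}[Proof of Corollary~\ref{smooth}]
The map $\Phi(x)=\delta_x\in C^r(X)^*$ is Lipschitz. Fix a finite atlas. For small $\tau$, partition $X$ into $O(\tau^{-d})$ Borel pieces of diameter at most $\tau$. On each piece, replace $f$ by its Taylor polynomial of degree $r-1$ at a point of that piece. The resulting function $P_\tau f$ satisfies
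$$
\|f-P_\tau f\|_\infty\le C\tau^r\|f\|_{C^r}.
$$
For probability measures $\nu$, the functionals $f\mapsto\int P_\tau f\,d\nu$ have bounded norm and lie in a fixed subspace of dimension $O(\tau^{-d})$. By the volume estimate in this subspace, $K_\Phi$ is covered by $\exp(O(\tau^{-d}\log(1/\tau)))$ sets of diameter $O(\tau^r)$. Hence
$$
e_j(K_\Phi)=O\big((j^{-1}\log j)^{r/d}\big)\quad(j\ge2),\qquad E_N(\Phi)=O(N^{1-r/d}\log N).
$$
Now apply \eqref{sharper}.

The lower bound is the standard one. Given $N$ points, mollification provides a function $f\ge0$ with $\|f\|_{C^r}=O(1)$ which vanishes at these points and equals $\tau^r$ outside their $\tau$-neighbourhood. If $\mu$ has a bounded density and $\tau=cN^{-1/d}$ with $c$ small, then $\int f\,d\mu\ge\tau^r/2$.
\end{proof}

\subsection{$\ell^\infty$-valued averages and discrepancy}\

We use two known results on freely chosen points. For every Borel probability measure $\nu$ on the unit cube and every $n\ge2$, there are $n$ points for which
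$$
\sup_F\Big|\sum_{i=1}^n1_F(x_i)-n\nu(F)\Big|
$$
is $O((\log n)^{d-1/2})$ when $F$ runs over boxes \cite{ABN}. For $d\ge2$, there are $n$ points for which it is $O(n^{1/2-1/(2d)}\log n)$ when $F$ runs over balls. The second result is the colouring bound of \cite{MWW}, followed by repeated halving of a large sample. The constants depend only on $d$.

Both bounds pass to the torus. Indeed, a box or a ball of radius less than $1/2$ in $\mathbb T^d$ appears in the cube as a disjoint union of boundedly many traces of boxes or balls.

\begin{proof}[Proof of Theorem~\ref{sets}]
Let $\mathcal F$ be $\mathcal R$ or $\mathcal B$. The $r$-neighbourhood of a coordinate hyperplane or of a sphere is covered by $O(r^{1-d})$ balls of radius $r$. So it has measure $O(r^c)$.

Put $r_k=2^{-k/c}$, and round the parameters of our sets to a grid of mesh about $r_k$. We obtain a family $\mathcal F_k$ of $2^{O(k)}$ boxes, or balls of radius less than $1/2$, with the following property. For each $F\in\mathcal F$ there are $F^-,F^+\in\mathcal F_k$, with $F^-$ possibly empty, such that
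\begin{itemize}
\item $F$ contains the $r_k$-neighbourhood of $F^-$;
\item $F^+$ contains the $r_k$-neighbourhood of $F$;
\item $\mu(F^+\setminus F^-)=O(2^{-k})$.
\end{itemize}

Let $\Phi_k=(1_F)_{F\in\mathcal F_k}$, with values in $\ell^\infty(\mathcal F_k)$. Any $p$ boxes or balls generate $O(p^d)$ atoms, so $\Phi_k$ takes $2^{O(k)}$ values. By Proposition~\ref{compare} and the results quoted above,
\begin{equation}\label{Esets}
E_{2^k}(\Phi_k)=
\begin{cases}
O(k^{d+1})&\text{for boxes},\\
O\big(k^2\,2^{k(1/2-1/(2d))}\big)&\text{for balls}.
\end{cases}
\end{equation}

Take $x$ in the set $Z$ of Proposition~\ref{general}. For large $k$, we have $\dist(T^jx,y_j)<r_k$ throughout the $k$-th epoch. Hence
$$
1_{F^-}(y_j)\le1_F(T^jx)\le1_{F^+}(y_j).
$$
By \eqref{balanced}, uniformly in $F\in\mathcal F$ and in $2^k\le N\le2^{k+1}$,
$$
\Big|\sum_{2^k\le j<N}\big(1_F(T^jx)-\mu(F)\big)\Big|=O\big(1+k^4m_kE_{2^k}(\Phi_k)\big).
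$$
Summing over the epochs and using \eqref{Esets}, we obtain \eqref{boxes} and \eqref{balls}.
\end{proof}

\section{Examples: hyperbolicity, neutral directions and specification}

All maps in this section are surjective. So it suffices to shadow a tail of a given sequence $(y_j)$.

\subsection{Uniformly hyperbolic systems}\

Let $(X,T)$ be a mixing subshift of finite type, a smooth expanding map of a closed connected manifold, or a mixing basic set of a diffeomorphism. Equilibrium states of H\"older potentials are exponentially mixing \cite{Bo75}. Moreover, there are $C,\e_0>0$ and $\lambda<1$ with two properties \cite{Bo75,Pi}:
\begin{itemize}
\item for small $\delta$, every $\delta$-pseudo-orbit is $C\delta$-shadowed;
\item two forward orbits which stay $\e_0$-close are $C\lambda^j$-close at time $j$.
\end{itemize}

Suppose that $c_n=\sup_{j\ge n}\dist(Ty_j,y_{j+1})$ is rapid. Let the orbit of $x$ shadow $(y_j)$ within $\e_0/2$ from some time on. For large $n$, compare it with an orbit which $Cc_n$-shadows $(y_j)_{j\ge n}$. This gives
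$$
\dist(T^jx,y_j)\le C\lambda^n+Cc_n\qquad(j=2n,\ 2n+1).
$$
So these systems have rapid shadowing.

\subsection{Systems with neutral directions}\

The next lemma is the usual Lyapunov--Perron argument with polynomial weights (compare \cite{Pi}).

\begin{lemma}\label{perron}
Let $V_n=V_n^s\oplus V_n^c$ be Banach spaces with the maximum norm. Let $L_n:V_n\to V_{n+1}$ be isomorphisms which respect the splittings. Suppose that, for some $C,D>0$ and $\lambda<1$,
$$
\|L_j\cdots L_n|_{V_n^s}\|\le C\lambda^{j-n},\qquad
\|(L_j\cdots L_n|_{V_n^c})^{-1}\|\le Cj^D\qquad(1\le n\le j).
$$
Let $R_n$ map a ball of fixed radius about $0\in V_n$ into $V_{n+1}$. Suppose that, for a rapid sequence $(c_n)$, we have $|R_n(0)|\le c_n$, and that $R_n$ is $(c_n+Ct)$-Lipschitz on the ball of radius $t$. Then the equation
$$
v_{n+1}=L_nv_n+R_n(v_n)\qquad(n\ge n_0)
$$
has a rapid solution for some $n_0$.
\end{lemma}

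\begin{proof}
Put $\|w\|_p=\sup_{n\ge n_0}n^p|w_n|$. For $w_j\in V_{j+1}$, the formula
$$
(\Gamma w)_n=\sum_{n_0\le j<n}L_{n-1}\cdots L_{j+1}w_j^s-\sum_{j\ge n}(L_j\cdots L_n)^{-1}w_j^c
$$
solves $v_{n+1}=L_nv_n+w_n$. For $q>D+1$ we have $\|\Gamma w\|_{q-D-1}\le C_q\|w\|_q$, with $C_q$ independent of $n_0$.

Take $p=D+2$. The map $v\mapsto(R_n(v_n))_n$ is bounded and Lipschitz from the unit ball of $\|\cdot\|_p$ to the space with norm $\|\cdot\|_{2p}$, uniformly in large $n_0$. Now $2p-D-1=p+1$, and $\|\cdot\|_p\le n_0^{-1}\|\cdot\|_{p+1}$. So $v\mapsto\Gamma R(v)$ is a contraction of that unit ball when $n_0$ is large.

Let $v$ be its fixed point. If $v_n=O(n^{-q})$ with $q\ge p$, then $R_n(v_n)=O(n^{-2q})$, and so $v_n=O(n^{-q-1})$. Hence $v$ is rapid.
\end{proof}

\emph{Affine maps.} Let $X=G/\Lambda$ be a compact quotient of a connected Lie group by a lattice. Suppose that $T(gx)=\alpha(g)Tx$ for an automorphism $\alpha$ of $G$. For large $n$, write $Ty_n=\exp(\xi_n)y_{n+1}$ with $\xi_n$ rapid. The points $\exp(v_n)y_n$ form an orbit if
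$$
\exp(v_{n+1})=\exp(D\alpha\,v_n)\exp(\xi_n).
$$
This is the equation of Lemma~\ref{perron}, with $L_n=D\alpha$ and with $R_n$ of $C^1$ norm $O(|\xi_n|)$. Take for $V^s$ the sum of the generalized eigenspaces of $D\alpha$ with eigenvalues of modulus less than $1$, and for $V^c$ the sum of the others. So every such map has rapid shadowing.

Haar measure is exponentially mixing for ergodic automorphisms of tori \cite{Li} and of nilmanifolds \cite{GS}. It is also exponentially mixing when $G$ is simple with finite centre and $T$ is the translation by an element whose adjoint has an eigenvalue off the unit circle \cite{KM}. Exponential decay for smooth or H\"older functions passes to Lipschitz functions by mollification.

\emph{Anosov flows.} Let $T$ be the time-one map of a smooth Anosov flow. Let $V_n^s$ and $V_n^c$ be the stable and weak unstable spaces at $y_n$, with a H\"older adapted norm. Read $T$ in the exponential charts at $y_n$ and $y_{n+1}$.

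The splitting is H\"older. So the derivative at $0$ differs by a rapid error from a map $L_n$ which respects the splittings. For large $n$, this map contracts $V_n^s$ uniformly, and $\|(L_n|_{V_n^c})^{-1}\|\le1+c_n$ with $c_n$ rapid. Since $T$ is $C^2$, Lemma~\ref{perron} applies and gives rapid shadowing. For contact Anosov flows, such as geodesic flows in negative curvature, the volume is exponentially mixing \cite{Liv}.

\subsection{Subshifts with specification}\

\begin{proof}[Proof of Theorem~\ref{spec}]
Use the metric $2^{-n}$, where $n$ is the length of the common prefix. Section~3 used the junctions only through (J1)--(J3), and it used shadowing only to produce $x(\omega)$. We choose junctions for which this point can be written down.

By Bertrand's theorem \cite{Ber}, $X$ has a synchronizing word $w$. This means that $w$ is admissible, and that $vwv'$ is admissible whenever $vw$ and $wv'$ are. Let $\pi(\ell)$ be the measure of the set of points whose first $\ell$ letters do not contain $w$. Since $\mu$ is ergodic and fully supported, $\pi(\ell)\to0$.

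An indicator function of the first $\ell$ letters has Lipschitz norm $O(2^\ell)$. So exponential mixing gives an integer $C\ge2$ such that
$$
\pi(C\ell)\le\pi(\ell)^2+2^{-\ell}\qquad(\ell\ge1).
$$
Thus $\tilde\pi(\ell)=2\max(\pi(\ell),2^{-\ell/2})$ satisfies $\tilde\pi(C\ell)\le\tilde\pi(\ell)^2$. It follows that $\pi(\ell)\le\exp(-\ell^\theta)$ for some $\theta>0$ and all large $\ell$.

Fix an integer $p\ge2$ with $p\theta>1$. Put $\ell_k=k^p$, and let $m_k$ be the power of two in $[k^{p+1},2k^{p+1})$. Let $b$ be the size of the alphabet. Let $J_k$ consist of the words $a$ of length $\ell_k$ which contain $w$ and satisfy $\mu([a])\ge2^{-k-1}b^{-\ell_k}$, and put $\phi_a=1_{[a]}$. For large $k$, the discarded mass is at most $\pi(\ell_k)+2^{-k-1}\le2^{-k}$. Since $k=o(\ell_k)$ and $\ell_k=o(m_k)$, exponential mixing gives (J1)--(J3) with $\delta_k=2^{-\ell_k}$.

Construct the points $u_{k,i}$ as in Proposition~\ref{general}. Let $u=u_{k,i}$, and let $u'$ be the initial point of the next block. Then $T^{m_k}u$ and $u'$ have a common prefix of length $\ell_k$, which contains $w$. This is also true at the end of an epoch, because $a_*^k$ and $a_*^{k+1}$ are both prefixes of $x_*$.

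By synchronization and induction, the concatenation of the first $m_k$ letters of the successive points $u_{k,i}$ belongs to $X$. Let $x(\omega)$ be a preimage of this point under $T^{2^{k_0}}$. Then $\dist(T^jx(\omega),y_j)\le2^{-\ell_k}$ throughout the $k$-th epoch, so these distances form a rapid sequence. The rest of the proof of Proposition~\ref{general}, and Section~4.1, apply unchanged. They give $L(N)=O((\log N)^{p+7})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABN} C. Aistleitner, D. Bilyk and A. Nikolov, \emph{Tusn\'ady's problem, the transference principle, and non-uniform QMC sampling}, in Monte Carlo and Quasi-Monte Carlo Methods 2016, Springer, 2018.

\bibitem{Be81} J. Beck, \emph{Roth's estimate of the discrepancy of integer sequences is nearly sharp}, Combinatorica \textbf{1} (1981).

\bibitem{Be87} J. Beck, \emph{Irregularities of distribution I}, Acta Math. \textbf{159} (1987).

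\bibitem{Ber} A. Bertrand, \emph{Specification, synchronisation, average length}, Lecture Notes in Comput. Sci. \textbf{311}, Springer, 1988.

\bibitem{Bo73} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973).

\bibitem{Bo75} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. \textbf{470}, Springer, 1975.

\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, Lecture Notes in Math. \textbf{1007}, Springer, 1983.

\bibitem{Cl} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. \textbf{364} (2018).

\bibitem{DNTT} D. Dadush, A. Nikolov, K. Talwar and N. Tomczak-Jaegermann, \emph{Balancing vectors in any norm}, Proc. FOCS 2018.

\bibitem{DRZ} J. Dick, D. Rudolf and H. Zhu, \emph{Discrepancy bounds for uniformly ergodic Markov chain quasi-Monte Carlo}, Ann. Appl. Probab. \textbf{26} (2016).

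\bibitem{FLP} A.-H. Fan, L.-M. Liao and J. Peyri\`ere, \emph{Generic points in systems of specification and Banach valued Birkhoff ergodic average}, Discrete Contin. Dyn. Syst. \textbf{21} (2008).

\bibitem{GS} A. Gorodnik and R. Spatzier, \emph{Exponential mixing of nilmanifold automorphisms}, J. Anal. Math. \textbf{123} (2014).

\bibitem{Ho} C. E. Holanda, \emph{Ergodic full measures and entropy spectrum for countable observables on compact spaces}, arXiv:2611.04404.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. \textbf{171} (1996).

\bibitem{Ko} N. M. Korobov, \emph{Numbers with bounded quotient and their applications to questions of Diophantine approximation}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{19} (1955).

\bibitem{Le96} M. B. Levin, \emph{On the discrepancy of Markov-normal sequences}, J. Th\'eor. Nombres Bordeaux \textbf{8} (1996).

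\bibitem{Le99} M. B. Levin, \emph{On the discrepancy estimate of normal numbers}, Acta Arith. \textbf{88} (1999).

\bibitem{LV} M. B. Levin and I. L. Volinsky, \emph{Discrepancy estimate of normal vectors (the case of hyperbolic matrices)}, Unif. Distrib. Theory \textbf{5} (2010).

\bibitem{Li} D. Lind, \emph{Dynamical properties of quasihyperbolic toral automorphisms}, Ergodic Theory Dynam. Systems \textbf{2} (1982).

\bibitem{Liv} C. Liverani, \emph{On contact Anosov flows}, Ann. of Math. \textbf{159} (2004).

\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. \textbf{7} (1986).

\bibitem{MWW} J. Matou\v sek, E. Welzl and L. Wernisch, \emph{Discrepancy and approximations for bounded VC-dimension}, Combinatorica \textbf{13} (1993).

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics, Cambridge Univ. Press, 1989.

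\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems \textbf{27} (2007).

\bibitem{Pi} S. Yu. Pilyugin, \emph{Shadowing in dynamical systems}, Lecture Notes in Math. \textbf{1706}, Springer, 1999.

\end{thebibliography}

\end{document}
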